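\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{prop*}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\begin{document}

\title{Semi-symmetric connections with nondegenerate Ricci tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 53B05, 53C35; secondary: 53B30, 53A15}
\keywords{semi-symmetric space, curvature homogeneity, affine symmetric space}

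\begin{abstract}
A torsion-free connection is semi-symmetric if $R(X,Y)\cdot R=0$. We determine the local structure of all such connections with nondegenerate Ricci tensor: they are products of a locally symmetric space, of surfaces and of centroaffine hypersurfaces, the last two being real or complex. It follows that the Tricerri--Vanhecke theorem on manifolds with the curvature tensor of an irreducible symmetric space holds in every signature, and that a semi-symmetric Einstein metric of any signature with nonzero Einstein constant is locally symmetric.
\end{abstract}

\maketitle

\section{Introduction}

Let $\nabla$ be a smooth torsion-free connection on a manifold $M$. It is called \emph{semi-symmetric} if the operators $R(X,Y)$, acting as derivations, annihilate the curvature tensor $R$. Equivalently, at every point $R$ is the curvature tensor of some affine symmetric space. Nomizu \cite{No} conjectured that a complete irreducible semi-symmetric Riemannian manifold of dimension at least three is locally symmetric. Takagi \cite{Ta} found a counterexample, and Szab\'o \cite{Sz} described the local structure of all Riemannian semi-symmetric spaces. His description shows that the conjecture fails only because of the nullity of the curvature: without nullity one gets products of symmetric spaces and surfaces. A related theorem of Tricerri and Vanhecke \cite{TV} says that a Riemannian manifold having at every point the curvature tensor of a fixed irreducible symmetric space is locally isometric to that space.

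Both results rely on positive definiteness. For example, the argument of \cite{TV} gives $\|\nabla R\|^2=0$. This is inconclusive for an indefinite metric and has no counterpart for a general connection. The Lorentzian version of \cite{TV} is true \cite{CLPTV}, but there the irreducible models of dimension at least three have constant curvature. In higher signature, Gilkey and Nik\v{c}evi\'c \cite{GN} constructed inhomogeneous metrics with the curvature tensor of a symmetric space. Their models are Ricci-flat, and so have reducible holonomy representation. Senovilla \cite{Se} showed in any signature that a semi-symmetric metric in dimension at least three has constant curvature where its curvature operator is invertible on bivectors, a hypothesis which excludes all the other models. For curvature homogeneous affine connections see \cite{Op}. These results leave the following question open.
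\begin{quote}
\emph{Which semi-symmetric metrics of arbitrary signature, and more generally which semi-symmetric connections, have nondegenerate Ricci tensor but are not locally symmetric?}
\end{quote}
The answer involves a single class of examples.

\begin{definition*}
A torsion-free connection on a real manifold of dimension $m\ge2$, or a holomorphic torsion-free connection on a complex manifold of complex dimension $m\ge 2$, is \emph{of projective type} if its Ricci tensor is symmetric and nondegenerate and
\begin{equation}\label{eq:proj}
R(X,Y)Z=\tfrac1{m-1}\bigl(\Ric(Y,Z)X-\Ric(X,Z)Y\bigr).
\end{equation}
\end{definition*}

For $m=2$, equation \eqref{eq:proj} is automatic. For $m\ge3$, these are locally the connections induced on nondegenerate centroaffine hypersurfaces (Section~\ref{s:ex}). A holomorphic connection will also be viewed as a connection on the underlying real manifold.

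\begin{theorem*}
A torsion-free connection with nondegenerate Ricci tensor is semi-symmetric if and only if it is locally a product $M_0\times M_1\times\dots\times M_s$, $s\ge0$, where $M_0$ is locally symmetric (or a point) and each of $M_1,\dots,M_s$ is a real or complex manifold with a connection of projective type.
\end{theorem*}

The Ricci tensor is not assumed to be symmetric, and the algebraic type of $R$ is not assumed to be constant. The Theorem gives a sharp affine version of \cite{TV}.

\begin{corollary}\label{c:affine}
Let $N$ be an affine symmetric space with nondegenerate Ricci tensor. Then $N$ has no local factor of projective type if and only if every torsion-free connection whose curvature tensor at each point is linearly isomorphic to that of $N$ is locally affinely equivalent to $N$.
\end{corollary}

For metrics, only surfaces survive as exceptions. By a \emph{complex surface} in the next statement we mean the real part of a holomorphic metric in complex dimension two.

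\begin{corollary}\label{c:metric}
Let $(M,g)$ be a connected semi-symmetric pseudo-Riemannian manifold of any signature.
\begin{enumerate}
\item If $\Ric$ is nondegenerate, then $M$ is locally isometric to a product of a symmetric space and of real and complex surfaces.
\item If $\Ric=\lambda g$ with a constant $\lambda\ne0$, then $M$ is locally symmetric.
\item Suppose that the metric and the curvature tensor at every point are isomorphic to those of a symmetric space $N$. If $N$ has nondegenerate Ricci tensor, in particular if $N$ is nonflat with irreducible holonomy algebra, then $M$ is locally isometric to $N$.
\item Suppose that no nonzero tangent vector is annihilated by all the operators $R(X,Y)$. Then on an open dense subset, $M$ is locally the product of a manifold as in \emph{(1)} and a semi-symmetric manifold with nilpotent Ricci operator (either factor may be absent).
\end{enumerate}
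\end{corollary}

We do not classify connections with degenerate Ricci tensor. The Theorem already fails when the kernel of $\Ric$ is one-dimensional.

The proof regards the second Bianchi identity as a linear system for the connection matrix in a frame in which $R$ is constant. This method, including the idea of testing the system on commuting vectors, is due to Nikolayevsky \cite{N1,N2}, who used it for Riemannian Weyl tensors. There the unknown matrices are skew-symmetric. As linear statements survive complexification, a good part of Corollary~\ref{c:metric} could be extracted from those papers. For a general connection the unknowns are arbitrary matrices, and the system does have nontrivial solutions, for instance for $SU(n)/SO(n)$. We solve it by a lemma valid for every representation of the holonomy algebra (Lemma~\ref{l:key}) and then exclude these solutions using the curvature equation. In rank at least two, no classification is needed.

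In Section~\ref{s:geo} we reduce the Theorem to an algebraic Proposition and derive the corollaries. The Proposition is proved in Section~\ref{s:alg}. Section~\ref{s:ex} contains examples showing that the statements are sharp.

\section{Proof of the Theorem}\label{s:geo}

We use the conventions $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $\Ric(Y,Z)=\Tr(X\mapsto R(X,Y)Z)$, and write $\sigma$ for the cyclic sum over $X,Y,Z$. A linear operator $A$ acts on $R$ by
\[
(A\cdot R)(X,Y)=[A,R(X,Y)]-R(AX,Y)-R(X,AY).
\]
For a connection of projective type, the operators $R(X,Y)$ annihilate $\Ric$, and hence $R$. Products of semi-symmetric connections are semi-symmetric. This proves the ``if'' part of the Theorem.

Let now $\nabla$ be semi-symmetric, let $V=T_xM$, and let $\h_x\subset\gl(V)$ be the span of the operators $R(X,Y)$. By semi-symmetry and the first Bianchi identity, $\g_x=\h_x\oplus V$ is a Lie algebra, with the commutator on $\h_x$ and the brackets $[h,X]=hX$ and $[X,Y]=-R(X,Y)$. It has the involution $\theta$ equal to $1$ on $\h_x$ and to $-1$ on $V$. The following facts are standard in the theory of Lie triple systems \cite{Li}.

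\begin{lemma}\label{l:model}
Suppose that $\Ric$ is nondegenerate at $x$, or that $\h_x\ne0$ acts irreducibly on $V$. Then $\g_x$ is semisimple, and:
\begin{enumerate}
\item every $A\in\gl(V)$ with $A\cdot R=0$ belongs to $\h_x$;
\item $(V^\C,R)$ is isomorphic to the complexification of $(\p,R)$, the tangent space and the curvature tensor of a Riemannian symmetric space of compact type. In particular, $\Ric$ is symmetric and nondegenerate.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\g_x$ is not semisimple, the last nonzero term $\mathfrak i$ of the derived series of its radical is a $\theta$-invariant abelian ideal. The subspace $I=\mathfrak i\cap V$ is $\h_x$-invariant, and is nonzero because $\h_x$ acts faithfully. For $Y\in I$ and $Z\in V$, the map $X\mapsto[[X,Y],Z]$ sends $V$ to $I$ and $I$ to zero, so $\Ric(Y,Z)=0$. Moreover, $I=V$ implies $\h_x=0$. This contradicts either hypothesis.

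An operator $A$ with $A\cdot R=0$ extends to a derivation of $\g_x$ commuting with $\theta$. This derivation is inner, which gives (1). Assertion (2) holds because a complex semisimple Lie algebra has a compact real form invariant under any given involution \cite{He}.
\end{proof}

From now on, $\Ric$ is nondegenerate.

\begin{lemma}\label{l:frame}
Near every point of $M$ there is a smooth frame in which $R$ has constant components.
\end{lemma}

\begin{proof}
The dimension of $\h_x$ is lower semicontinuous by definition and upper semicontinuous by Lemma~\ref{l:model}(1). So the $\h_x$ form a smooth bundle. Trivialize it, together with $TM$, over a coordinate ball centered at $0$. We obtain a smooth family $\mu(x)$ of semisimple Lie brackets on a fixed vector space, all preserved by the same $\theta$.

Each partial derivative $\partial_k\mu$ is a $2$-cocycle of $\mu$. By Whitehead's second lemma, $\partial_k\mu=A_k\cdot\mu$ for some operator $A_k$, and after averaging we may assume that $A_k$ commutes with $\theta$. On such operators, the map $A\mapsto A\cdot\mu(x)$ has kernel $\operatorname{ad}\h_x$ of constant dimension, so the $A_k$ can be chosen to be smooth in $x$. Let $G(t,x)$ solve $\partial_tG=\sum_kx^kA_k(tx)G$ with $G(0,x)=\id$. Then $\mu(tx)=G(t,x)\cdot\mu(0)$, and the restriction of $G(1,x)$ to the $(-1)$-eigenspace of $\theta$ is the required frame.
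\end{proof}

Using Lemmas~\ref{l:model} and~\ref{l:frame}, we locally identify $TM\otimes\C$ with the trivial bundle with fibre $\p^\C$ in such a way that $R$ becomes the constant tensor $R$ of $\p$. Let $\h\subset\mathfrak{so}(\p)$ be the holonomy algebra of $\p$, and let $\h^\perp$ be its orthogonal complement in $\gl(\p)$ with respect to $\Tr(A^tB)$. Write the de Rham decomposition as $\p=\bigoplus\p_i$, $\h=\bigoplus\h_i$. Each $\p_i$ is nonflat and irreducible under $\h_i$.

For constant sections $Y$, write $\nabla_ZY=(\Gamma_Z+K_Z)Y$, where $\Gamma_Z\in\h^\C$ and $K_Z\in(\h^\perp)^\C$. Then $\nabla_ZR=K_Z\cdot R$. As $[\h,\h^\perp]\subset\h^\perp$, the second Bianchi identity $\sigma(K_Z\cdot R)(X,Y)=0$ splits into its $\h^\perp$-component and its $\h$-component:
\begin{gather}
\sigma\,[R(X,Y),K_Z]=0,\label{eq:I}\\
\sigma\,R(K_XY-K_YX,Z)=0.\label{eq:II}
\end{gather}
This system is linear with real coefficients, so the next statement applies to the real and the imaginary parts of $K$ at every point.

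\begin{prop*}
Let $K\in\Hom(\p,\h^\perp)$ satisfy \eqref{eq:I} and \eqref{eq:II}. Then every $K_Z$ preserves every $\p_i$. If $\p_i$ is not of constant curvature, then $[h,K_X]=K_{hX}$ on $\p_i$, for all $h\in\h_i$ and $X\in\p_i$.
\end{prop*}

Assume the Proposition. Then the subbundles $V_i\subset TM\otimes\C$ corresponding to the $\p_i^\C$ are parallel, and $R(V_i,V_j)=0$ for $i\ne j$.

\begin{lemma}\label{l:second}
If $\p_i$ is not of constant curvature, then $\nabla R$ vanishes when all its arguments lie in $V_i$.
\end{lemma}

\begin{proof}
We restrict everything to $V_i$, drop the index $i$, and show that $K=0$. By the Proposition, $K$ is a function with values in the space $\mathcal I=\Hom_\h(\p,\h^\perp)^\C$ of equivariant maps. Put $\omega=\Gamma+K$. As the torsion vanishes, for constant sections $X,Y$ we have
\[
R(X,Y)=X(\omega_Y)-Y(\omega_X)+[\omega_X,\omega_Y]-\omega_{\omega_XY-\omega_YX}.
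\]
Take the $\h^\perp$-component. The terms containing $\Gamma$ cancel by the equivariance of $K$, and we get
\[
(XK)_Y-(YK)_X=K_{K_XY-K_YX}-[K_X,K_Y]^\perp .
\]
At a fixed point, the right-hand side is an $\h$-invariant tensor. The left-hand side is the image of $dK\in\p^*\otimes\mathcal I$ under an equivariant linear map, and the module $\p^*\otimes\mathcal I$ has no trivial summand. So both sides vanish, and
\begin{equation}\label{eq:closed}
[K_X,K_Y]-K_{K_XY-K_YX}\in\h^\C .
\end{equation}

Suppose that $K\neq 0$ at this point. If $\p^\C$ is reducible, then $\p$ is Hermitian and its complex structure $J$ lies in $\h$ (see \eqref{eq:commutant} below). Then $\exp(\pi J)=-\id$ changes the sign of the invariant tensor $K$, which is impossible. So $\p^\C$ is irreducible. Hence $X\mapsto K_X$ is injective, and the invariant linear form $X\mapsto\Tr K_X$ is zero. By \eqref{eq:closed}, $\mathfrak l=\h^\C\oplus K(\p^\C)$ is a subalgebra of $\mathfrak{sl}(\p^\C)$. It acts irreducibly, so it is semisimple.

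Define $c:\mathfrak l\to\p^\C$ by $c(h+K_X)=X$. The equivariance of $K$ and \eqref{eq:closed} say that $c([A,B])=Ac(B)-Bc(A)$. By Whitehead's first lemma, there is a vector $e$ with $c(A)=Ae$ for all $A\in\mathfrak l$. Then $\h e=0$, so $e=0$. This contradicts $c\ne0$.
\end{proof}

We can now complete the proof of the Theorem. The fibres of the $V_i$ are the intersections of $T_xM^\C$ with the minimal $\theta$-invariant ideals of $\g_x^\C$. So they are permuted by complex conjugation, and $TM$ is the direct sum of the distinct parallel distributions $D=(V_i+\overline{V_i})\cap TM$. These distributions and their sums are integrable, so there are coordinates adapted to all of them.

Let $\partial_a$ be tangent to one of the distributions, and $\partial_b,\partial_c$ to another. Then $\nabla_{\partial_a}\partial_b=\nabla_{\partial_b}\partial_a$ lies in both distributions, and hence vanishes. The equation $R(\partial_a,\partial_b)\partial_c=0$ now says that the components of $\nabla_{\partial_b}\partial_c$ do not depend on $x^a$. So $\nabla$ is locally a product.

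If $V_i\ne\overline{V_i}$, the corresponding factor has a parallel, and hence integrable, complex structure with $V_i=T^{1,0}$. The same computation in complex coordinates shows that the connection on this factor is holomorphic.

If $\p_i$ has constant curvature, then \eqref{eq:proj} holds on $V_i$, so the factor is of projective type. Otherwise it is locally symmetric by Lemma~\ref{l:second}. This proves the Theorem. \qed

\begin{proof}[Proof of Corollary~\ref{c:affine}]
A connection with the curvature tensor of $N$ is semi-symmetric and has the same $\p$ as $N$. If $N$ has no factor of projective type, then no $\p_i$ has constant curvature, so $\nabla R=0$. Locally symmetric connections with isomorphic curvature tensors are locally equivalent. If $N$ has such a factor, replace that factor by a connection from the first example of Section~\ref{s:ex}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:metric}]
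(1) The operators of $\h$ are skew-symmetric with respect to $g$. As $\h_iV_i=V_i$ and $\h_iV_j=0$ for $j\ne i$, the $V_i$ are mutually orthogonal. So the local product is a product of metrics. On a complex factor, the restriction of $g$ to $V_i$ is parallel, and hence holomorphic.

On a factor of projective type, $\h_i^\C$ is the full orthogonal algebra of $\Ric|_{V_i}$, so $\Ric=\lambda_ig$ on $V_i$ for some function $\lambda_i$. By \eqref{eq:proj}, the factor is locally symmetric if $\lambda_i$ is constant. By Schur's theorem, this is so whenever $m\ge3$.

(2), (3) The functions $\lambda_i$ are eigenvalues of the Ricci operator, so in both cases they are constant and $\nabla R=0$. In (3), we then apply Cartan's theorem. A nonflat irreducible $N$ has nondegenerate Ricci tensor by Lemma~\ref{l:model}.

(4) Let $\rho$ be the Ricci operator and let $n=\dim M$. We work on the open dense set where the rank of $\rho^n$ is locally constant. The smooth distributions $W_0=\Ker\rho^n$ and $W_1=\operatorname{Im}\rho^n$ are orthogonal, complementary and invariant under all $R(X,Y)$. The symmetries of $R$ then give $R(W_0,W_1)=0$ and $R(W_a,W_a)W_b=0$ for $a\neq b$.

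Let $\pi$ be the projection to $W_1$. Differentiating $[R(X,Y),\pi]=0$ and using the second Bianchi identity, we get $\sigma[R(X,Y),\nabla_Z\pi]=0$. Take $Z,U\in W_b$ and $X,Y\in W_a$, with $a\ne b$. Then
\[
R(X,Y)(\nabla_Z\pi)U=(\nabla_Z\pi)R(X,Y)U=0 .
\]
So the vector $(\nabla_Z\pi)U\in W_a$ is annihilated by all the curvature operators, and is therefore zero. The operator $\nabla_Z\pi$ is self-adjoint, interchanges $W_0$ and $W_1$, and vanishes on $W_b$. Hence $\nabla\pi=0$. The metric is locally a product, and (1) applies to the factor tangent to $W_1$.
\end{proof}

\section{Proof of the Proposition}\label{s:alg}

Let $Z\in\p_l$ and $X,Y\in\p_j$, with $j\ne l$. Then \eqref{eq:I} reduces to $[R(X,Y),K_Z]=0$. So $K_Z$ commutes with $\h_j$, and therefore preserves $\p_j=\h_j\p$ and the common kernel $\p_j^\perp$ of $\h_j$. It also preserves $\p_l=\bigcap_{j\ne l}\p_j^\perp$. This proves the first claim.

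The restriction of $K$ to a single factor again satisfies \eqref{eq:I} and \eqref{eq:II}. So from now on, $\p$ is irreducible and is not of constant curvature. In particular, $\dim\p\ge3$.

A symmetric operator commuting with $\h$ is scalar. A skew-symmetric operator $A$ commuting with $\h$ satisfies
\begin{equation}\label{eq:commutant}
\ip{(R(AX,Y)+R(X,AY))Z}{W}=\ip{[R(Z,W),A]X}{Y}=0,
\end{equation}
so $A\cdot R=0$ and $A\in\h$ by Lemma~\ref{l:model}. It follows that $\h^\perp=\R\,\id\oplus U$, where the $\h$-module $U$ has no nonzero invariant vectors. Write $K_Z=\xi(Z)\id+s_Z$, where $\xi\in\p^*$ and $s\in\Hom(\p,U)$. Equation \eqref{eq:I} takes the form
\begin{equation}\label{eq:s}
\sigma\,R(X,Y)\cdot s_Z=0 .
\end{equation}
Lemmas~\ref{l:key} and~\ref{l:rank1} below show that $s$ is equivariant. Let us first deduce from this that $\xi=0$, which will finish the proof.

The left-hand side of \eqref{eq:II} is an equivariant linear function $L(K)$ of $K$, and $L(\xi\otimes\id)=2\sigma\,\xi(X)R(Y,Z)$. The map $\xi\mapsto L(\xi\otimes\id)$ is injective. Indeed, otherwise it would be zero, as $\p^*$ is irreducible. Then $R$ would vanish on every hyperplane of $\p$, which is impossible as $\dim\p\ge3$. Now $L(\xi\otimes\id)=-L(s)$ is invariant. So $\xi$ is invariant, and hence $\xi=0$.

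\begin{lemma}\label{l:key}
Let $\p$ be irreducible of rank at least two, and let $U$ be any $\h$-module without nonzero invariant vectors. Then every solution $s\in\Hom(\p,U)$ of \eqref{eq:s} is equivariant.
\end{lemma}

\begin{proof}
We work in the compact Lie algebra $\h\oplus\p$, in which $R(X,Y)=-[X,Y]$. Let $\fa\subset\p$ be a maximal abelian subspace, and let
\[
\p=\fa\oplus\sum\nolimits_\alpha\p_\alpha,\qquad \h=\mathfrak m\oplus\sum\nolimits_\alpha\h_\alpha
\]
be the orthogonal decompositions with respect to the positive restricted roots \cite{He}. There are linear isomorphisms $\p_\alpha\to\h_\alpha$, $Z\mapsto\hat Z$, such that $[A,Z]=\alpha(A)\hat Z$ and $[A,\hat Z]=-\alpha(A)Z$ for $A\in\fa$. Moreover, $[\mathfrak m,\fa]=0$, $[\mathfrak m,\h_\beta]\subset\h_\beta$, and $[\h_\alpha,\h_\beta]\subset\h_{\alpha+\beta}+\h_{\alpha-\beta}$ for $\alpha\ne\beta$, where $\h_{-\gamma}=\h_\gamma$.

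\smallskip
\emph{Step 1. For every root $\alpha$, the spaces $\h_\beta$ with $\beta$ not proportional to $\alpha$ generate $\h$.} Let $\mathfrak q$ be their sum. Its orthogonal complement $\mathfrak q^\perp\subset\h$ is the sum of $\mathfrak m$ and of the $\h_\gamma$ with $\gamma$ proportional to $\alpha$. We have $[\mathfrak q^\perp,\mathfrak q]\subset\mathfrak q$, so $\mathfrak q$ generates an ideal of $\h$. The complementary ideal $\h'$ lies in $\mathfrak q^\perp$, so it annihilates $\Ker\alpha\subset\fa$, which is nonzero by the rank assumption. The common kernel of $\h'$ in $\p$ is thus a nonzero $\h$-invariant subspace. So it is the whole of $\p$, and $\h'=0$.

In particular, a vector of $U$ annihilated by all these $\h_\beta$ is zero.

\smallskip
\emph{Step 2. If $s$ is a solution, $A\in\fa$ and $\beta(A)=0$, then $\h_\beta\cdot s_A=0$.} Choose $B\in\fa$ with $\beta(B)=1$, and let $Z\in\p_\beta$. Equation \eqref{eq:s} for the triple $A,B,Z$ reads $\hat Z\cdot s_A=0$.

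\smallskip
\emph{Step 3. A solution vanishing on $\fa$ is zero.} Let $Z\in\p_\alpha$ and $W\in\p_\beta$, with $\beta$ not proportional to $\alpha$. Choose $A\in\fa$ with $\alpha(A)=0$ and $\beta(A)=1$. As $s_A=0$, equation \eqref{eq:s} for the triple $A,W,Z$ reads $\hat W\cdot s_Z=0$. By Step~1, $s_Z=0$.

\smallskip
\emph{Step 4.} Let $s$ be a solution and let $h\in\h_\alpha$. Since $R$ is invariant, the map $s'=h\cdot s$ given by $s'_X=h\cdot s_X-s_{hX}$ is also a solution. For $A\in\Ker\alpha$ we have $hA=0$, and $h\cdot s_A=0$ by Step~2. So there is $u\in U$ such that $s'_A=\alpha(A)u$ for all $A\in\fa$.

Given $\beta$ not proportional to $\alpha$, choose $A$ with $\beta(A)=0$ and $\alpha(A)=1$. Step~2 applied to $s'$ gives $\h_\beta\cdot u=0$. So $u=0$ by Step~1, and then $s'=0$ by Step~3. As the spaces $\h_\alpha$ generate $\h$, the map $s$ is equivariant.
\end{proof}

It remains to consider the spaces of rank one.

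\begin{lemma}\label{l:rank1}
Let $\p$ be the tangent space of $\C P^m$ or $\mathbb HP^m$, $m\ge2$, or of $\mathbb OP^2$, and let $\h^\perp=\R\,\id\oplus U$ as above. Then every solution $s\in\Hom(\p,U)$ of \eqref{eq:s} is zero.
\end{lemma}

\begin{proof}
Equation \eqref{eq:s} can be complexified, and it holds separately for the components of $s$ in any decomposition of $U^\C$ into submodules.

\smallskip
\emph{The space $\C P^m$.} Here $\p^\C=E\oplus E^*$ with $\dim E=m$, $\h^\C=\gl(E)$, and
\[
U^\C=(E\otimes E)\oplus(E^*\otimes E^*)\oplus\mathfrak{sl}(E).
\]
We have $R(E,E)=0$ and, up to a constant factor, $R(e,f)=e\otimes f+f(e)1_E$ for $e\in E$, $f\in E^*$. So \eqref{eq:s} gives $R(e,f)\cdot s_{e'}=R(e',f)\cdot s_e$. Take dual bases $e_i,f^i$, put $e=e_i$, $f=f^i$, $e'=e_a$, and sum over $i$. On a summand on which $1_E$ acts as multiplication by $q$, we obtain
\begin{equation}\label{eq:cp}
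mq\,s_a=\sum\nolimits_i(e_a\otimes f^i)\cdot s_i,\qquad\text{where } s_a=s_{e_a}.
\end{equation}

On $E\otimes E$ we have $q=2$, and \eqref{eq:cp} reads $2m\,s_a^{bc}=\delta_a^bu^c+\delta_a^cv^b$, where $u^c=\sum_is_i^{ic}$ and $v^b=\sum_is_i^{bi}$. The two contractions give $mu=v$ and $mv=u$. So $u=v=0$, and hence $s_a=0$.

On $E^*\otimes E^*$ we have $q=-2$, and \eqref{eq:cp} reads $2m\,s_{a,bc}=s_{b,ac}+s_{c,ba}$. Taking a component of the largest modulus, we see that all the components vanish.

On $\mathfrak{sl}(E)$ we have $q=0$, and \eqref{eq:cp} reads $(s_c)^b_a=\delta^b_a\sum_i(s_i)^i_c$. So $s_c$ is scalar and traceless, and hence zero.

Thus $s$ vanishes on $E$. Being real, it also vanishes on $\overline E=E^*$.

\smallskip
\emph{The space $\mathbb HP^m$.} Here $\p^\C=E\otimes H$, where $E$ and $H$ have dimensions $2m$ and $2$ and carry symplectic forms, both denoted by $\varepsilon$. We have $\h^\C=S^2E\oplus S^2H$, where $xy$ acts by $z\mapsto\varepsilon(x,z)y+\varepsilon(y,z)x$, and
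\begin{gather*}
R(e\otimes h,e'\otimes h')=a\,\varepsilon(h,h')\,ee'+b\,\varepsilon(e,e')\,hh',\qquad a,b\ne0,\\
U^\C=\bigl((S^2E\oplus\Lambda^2_0E)\otimes S^2H\bigr)\oplus\Lambda^2_0E .
\end{gather*}
Given $e\in E$, choose $e',e''$ which are $\varepsilon$-orthogonal to $e$ and satisfy $\varepsilon(e',e'')=1$. Equation \eqref{eq:s} for $e\otimes h,\ e'\otimes h,\ e''\otimes h$ gives $h^2\cdot s_{e\otimes h}=0$. For $h\neq 0$, the kernel of $h^2$ on $S^2H$ is $\C h^2$. A linear map $H\to S^2H$ which sends every $h$ into $\C h^2$ is zero, because $h_1^2,h_2^2,(h_1+h_2)^2$ are linearly independent for a basis $h_1,h_2$.

So $s$ takes values in $\Lambda_0^2E$. This is the space of traceless $\varepsilon$-self-adjoint operators on $E$, and $S^2H$ acts on it trivially. Identify $x\wedge y$ with the operator $z\mapsto\varepsilon(x,z)y-\varepsilon(y,z)x$. Then $[xy,A]=Ax\wedge y+Ay\wedge x$ for $A\in\Lambda^2_0E$.

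Fix $h,h'$ with $\varepsilon(h,h')\ne0$, and write $s_e=s_{e\otimes h}$. Equation \eqref{eq:s} for $u\otimes h,\ e\otimes h,\ u\otimes h'$ gives $[eu,s_u]=[u^2,s_e]$, that is,
\begin{equation}\label{eq:hp}
(s_ue)\wedge u+(s_uu)\wedge e=2(s_eu)\wedge u .
\end{equation}
Hence $(s_uu)\wedge e\wedge u=0$ for all $e$, and so $(s_uu)\wedge u=0$. Polarizing the last equation, we see that the left-hand side of \eqref{eq:hp} equals $-(s_eu)\wedge u$. Therefore $(s_eu)\wedge u=0$ for all $u$. So $s_e$ is scalar and traceless, and hence zero.

\smallskip
\emph{The space $\mathbb OP^2$.} Here $\p=\R^{16}$ carries anticommuting symmetric involutions $P_1,\dots,P_9$. The products of $k$ distinct ones span a copy of $\Lambda^k\R^9$, and $\gl(\p)=\bigoplus_{k=0}^4\Lambda^k\R^9$. The algebra $\h=\Lambda^2\R^9$ has the basis $h_1,\dots,h_{36}$ consisting of the products $P_pP_q$, $p<q$. Up to a constant factor, $R(X,Y)=\sum_a\ip{h_aX}{Y}h_a$. We may assume that $s\in\p^*\otimes\Lambda^k\R^9$, where $k\in\{1,3,4\}$.

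Denote by $A_a$ and $B_a$ the actions of $h_a$ on the first and on the second factor, and put $\Omega=\sum_aA_aB_a$. In \eqref{eq:s}, take $X=e_i$, $Y=h_be_i$ and sum over an orthonormal basis $e_i$ of $\p$. As $\Tr(h_a^th_b)=16\delta_{ab}$, we get
\[
8B_bs+\sum\nolimits_aA_aA_bB_as=0 .
\]
Apply $B_b$ and sum over $b$. A nonzero bracket $[h_a,h_b]$ equals $\pm2h_c$, and each $c$ arises from $14$ ordered pairs $(a,b)$. So
\[
\sum\nolimits_{a,b}A_aA_bB_bB_a=\Omega^2-\tfrac12\sum\nolimits_{a,b}[A_a,A_b][B_a,B_b]=\Omega^2-28\,\Omega .
\]
Also $\sum_bB_b^2=-4k(9-k)$. It follows that
\[
(\Omega-14)^2s=\bigl(196+32k(9-k)\bigr)s .
\]
For $k=1,3,4$, the coefficient on the right equals $452$, $772$, $836$, and none of these numbers is a square. On the other hand, $2\Omega=\sum(A_a+B_a)^2-\sum A_a^2-\sum B_a^2$ is a combination of Casimir operators of $\mathfrak{so}(9)$, so $\Omega$ is diagonalizable with rational eigenvalues. Hence $s=0$.
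\end{proof}

This completes the proof of the Proposition.

\section{Examples}\label{s:ex}

\subsection*{Factors of projective type}
Let $f:M^m\to\R^{m+1}$, $m\ge2$, be a hypersurface transversal to the position vector. The equation
\[
X(f_*Y)=f_*\nabla_XY-b(X,Y)f
\]
defines a torsion-free connection $\nabla$ and a symmetric form $b$, and $R(X,Y)Z=b(Y,Z)X-b(X,Z)Y$; see \cite{NS}. So $\nabla$ is of projective type when $b$ is nondegenerate. Conversely, for $m\ge3$, equation \eqref{eq:proj} and the second Bianchi identity make $\nabla\Ric$ totally symmetric, which is the remaining integrability condition for $f$.

The linear isomorphism type of $R$ depends only on the signature of $b$, while $\nabla R=0$ if and only if $\nabla b=0$. In the latter case, the symmetric form on $\R^{m+1}$ defined by $Q(f_*X,f_*Y)=b(X,Y)$, $Q(f_*X,f)=0$, $Q(f,f)=1$ is constant, so the hypersurface lies on a central quadric. Thus a small perturbation of a central quadric which is not such a quadric has the same curvature tensor at every point, but is not locally symmetric. The same construction works for holomorphic hypersurfaces in $\C^{m+1}$.

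\subsection*{A one-dimensional Ricci kernel}
On the cone of positive definite symmetric $n\times n$ matrices $p$, $n\ge3$, let $D$ be the flat connection and put $C_XY=\frac12(Xp^{-1}Y+Yp^{-1}X)$. Consider the connections $\nabla^t=D-tC$; up to the parametrization, these are Amari's $\alpha$-connections for centered Gaussian distributions. The connection $\nabla^1$ is the canonical connection of the symmetric space $\R\times SL(n,\R)/SO(n)$, and $\nabla^1C=0$. So
\[
R^t(X,Y)=R^1(X,Y)+(1-t)^2[C_X,C_Y].
\]
Since $R^0=0$, we get $R^t=t(2-t)R^1$. Hence for $t\ne0,2$, the connection $\nabla^t$ is semi-symmetric, and the kernel of its Ricci tensor is spanned by the position vector $p$. As $C_p=\id$, we have $\nabla^t_pR^t=-2(1-t)R^t$. So for $t\ne0,1,2$, the connection is not locally symmetric, although its curvature tensor has no factor of projective type.

\subsection*{Metrics with nullity}
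Let $(N,g_N)$ be any nonflat irreducible Riemannian symmetric space of dimension at least three, and consider the Lorentzian metric $2\,du\,dv+u^2g_N$, $u>0$. The warping function $u$ has zero Hessian and null gradient, so the curvature tensor is the lift of that of $N$, and the metric is semi-symmetric. The nonzero eigenvalue of its Ricci operator has multiplicity $\dim N$ and is a constant multiple of $u^{-2}$, so the metric is not locally a product as in Corollary~\ref{c:metric}(4). Thus the assumption on the nullity in that statement cannot be omitted, whatever the rank of $N$.

\begin{thebibliography}{CLPTV}

\bibitem[CLPTV]{CLPTV} M.~Cahen, J.~Leroy, M.~Parker, F.~Tricerri, L.~Vanhecke, \emph{Lorentz manifolds modelled on a Lorentz symmetric space}, J. Geom. Phys. \textbf{7} (1990), 571--581.

\bibitem[GN]{GN} P.~Gilkey, S.~Nik\v{c}evi\'c, \emph{Complete curvature homogeneous pseudo-Riemannian manifolds}, Classical Quantum Gravity \textbf{21} (2004); arXiv:math/0402282.

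\bibitem[He]{He} S.~Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.

\bibitem[Li]{Li} W.~G.~Lister, \emph{A structure theory of Lie triple systems}, Trans. Amer. Math. Soc. \textbf{72} (1952), 217--242.

\bibitem[N1]{N1} Y.~Nikolayevsky, \emph{Weyl homogeneous manifolds modeled on compact Lie groups}, arXiv preprint, 2009.

\bibitem[N2]{N2} Y.~Nikolayevsky, \emph{Weyl--Schouten theorem for symmetric spaces}, arXiv preprint, 2011.

\bibitem[No]{No} K.~Nomizu, \emph{On hypersurfaces satisfying a certain condition on the curvature tensor}, T\^ohoku Math. J. \textbf{20} (1968), 46--59.

\bibitem[NS]{NS} K.~Nomizu, T.~Sasaki, \emph{Affine differential geometry}, Cambridge University Press, 1994.

\bibitem[Op]{Op} B.~Opozda, \emph{On curvature homogeneous and locally homogeneous affine connections}, Proc. Amer. Math. Soc. \textbf{124} (1996), 1889--1893.

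\bibitem[Se]{Se} J.~M.~M.~Senovilla, \emph{Second-order symmetric Lorentzian manifolds: I. Characterization and general results}, Classical Quantum Gravity \textbf{25} (2008), 245011.

\bibitem[Sz]{Sz} Z.~I.~Szab\'o, \emph{Structure theorems on Riemannian spaces satisfying $R(X,Y)\cdot R=0$. I. The local version}, J. Differential Geom. \textbf{17} (1982), 531--582.

\bibitem[Ta]{Ta} H.~Takagi, \emph{An example of Riemannian manifolds satisfying $R(X,Y)\cdot R=0$ but not $\nabla R=0$}, T\^ohoku Math. J. \textbf{24} (1972), 105--108.

\bibitem[TV]{TV} F.~Tricerri, L.~Vanhecke, \emph{Vari\'et\'es riemanniennes dont le tenseur de courbure est celui d'un espace sym\'etrique riemannien irr\'eductible}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{302} (1986), 233--235.

\end{thebibliography}

\end{document}
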